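\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSh}{\operatorname{PSh}}
\newcommand{\Id}{\operatorname{Id}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Cat}[1]{\mathsf{Cat}_{(#1)}}
\newcommand{\HoTa}{\mathsf{Ta}^{n}/\!\!\sim^{n}}
\newcommand{\HoWg}{\mathsf{Cat}^{n}_{\mathsf{wg}}/\!\!\sim^{n}}
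\newcommand{\cone}{^{\triangleright}}

\begin{document}

\title{Rigidity of the homotopy category of weak $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ordinary category obtained from weak $n$-categories by inverting the $n$-equivalences. We show that, for $n\geq1$, it determines the whole homotopy theory: every equivalence between this category and the homotopy category of an $\infty$-category with finite limits lifts, essentially uniquely, to an equivalence of $\infty$-categories. The same holds for $(\infty,n)$-categories. We also show that this ordinary category has exactly $2^n$ autoequivalences up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction and Summary}

Weak higher categories are used throughout homotopy theory, algebraic geometry and mathematical physics. Their compositions satisfy the usual laws only up to coherent higher cells. These coherences can be encoded in many ways, for instance by operads, multisimplicial sets, opetopes or $n$-fold categories; see \cite{Le}, \cite{Pa}.

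Much of the subject is therefore concerned with comparing definitions. Many comparisons are now known, among them \cite{BR}, \cite{H1}, \cite{H2} and, more recently, \cite{CH}, \cite{OA}. Behind all of them lies a question raised by Baez and Dolan \cite{BD}: when should two definitions count as equivalent?

An early answer was to invert the equivalences in each model and to compare the resulting ordinary categories (see \cite{BD} and the discussion in \cite{S1}). Paoli's theorem \cite{Pa} has this form. It gives an equivalence
\begin{equation}\label{eq-paoli}
\HoTa\;\simeq\;\HoWg
\end{equation}
between the homotopy categories of Tamsamani $n$-categories \cite{Ta} and of weakly globular $n$-fold categories. The answer now preferred is an equivalence of $\infty$-categories. This looks far stronger, since a homotopy category retains only the components of the mapping spaces.

In this paper we show that the two answers agree for every model that has finite homotopy limits.

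\subsection{Homotopy categories and their enhancements}
An \emph{enhancement} of a category $\Hc$ is an $\infty$-category $\C$ with finite limits together with an equivalence $h\C\simeq\Hc$. Enhancements are usually not unique. For example, the category of $\mathbb F_p$-vector spaces is enhanced both by itself and by the stable module $\infty$-category of $\Z/p^2$; compare \cite{Sl}.

Two kinds of uniqueness theorem are close to ours.
\begin{itemize}
\item[a)] Schwede \cite{Sw} proved that a stable model category is Quillen equivalent to spectra if its homotopy category is equivalent, as a triangulated category, to the stable homotopy category. Lunts and Orlov \cite{LO} proved uniqueness of dg enhancements for many derived categories. In these results the triangulation is part of the data.
\item[b)] To\"en \cite{To}, for $n=1$, and Barwick and Schommer-Pries \cite{BSP}, for all $n$, characterized the $\infty$-category of $(\infty,n)$-categories by axioms and found its automorphism group to be $(\Z/2)^n$. Their axioms concern generation under homotopy colimits, internal homs and particular homotopy pushouts. They are conditions on the $\infty$-category itself.
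\end{itemize}
Our hypothesis is an equivalence of bare categories, with no compatibility of any kind. We know of no earlier result of this sort for higher categories, even for $n=1$.

\subsection{Main results}
For $1\leq n\leq m\leq\infty$ let $\Cat{m,n}$ be the $\infty$-category of weak $m$-categories whose cells above dimension $n$ are invertible. Thus $\Cat{n,n}$ is the $\infty$-category of weak $n$-categories, and its homotopy category is \eqref{eq-paoli}. Our main result is Theorem \ref{the-main}.

\begin{theorem*}
Let $1\leq n\leq m\leq\infty$ and let $\C$ be an $\infty$-category with finite limits.
\begin{itemize}
\item[a)] Every equivalence of categories $h\C\simeq h\Cat{m,n}$ is induced by an equivalence $\C\simeq\Cat{m,n}$, unique up to a contractible space of choices.
\item[b)] A functor between $\C$ and $\Cat{m,n}$, in either direction, which induces an equivalence of homotopy categories is an equivalence.
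\end{itemize}
\end{theorem*}

We do not assume that $\C$ is presentable, cocomplete, cartesian closed or locally small. These properties are consequences. In particular, any model category or category of fibrant objects whose homotopy category is equivalent to \eqref{eq-paoli} presents $\Cat{n,n}$ (Corollary \ref{cor-models}). We also find, for finite $n$,
\[
\Aut\big(h\Cat{m,n}\big)\simeq(\Z/2)^n
\]
(Corollary \ref{cor-aut}). So a comparison such as \eqref{eq-paoli} is unique up to reversing cells. The case $n=0$, that of homotopy types, is not covered by our method.

\subsection{Recovering colimits}
The idea is to express homotopy colimits by two operations which are visible in the homotopy category: inverting arrows, and gluing along downward closed subsets of a poset.

We illustrate this with the circle. Let $J$ be the poset with elements $a,b,c,d$ and relations $a,b<c,d$. In the homotopy category, the groupoid $B\Z$ is the universal object obtained by inverting the arrows of $J$. Also $J$ is the union of $\{a,b,c\}$ and $\{a,b,d\}$, and each of these becomes a point when its arrows are inverted. Suppose that both operations keep their universal properties in an enhancement $\C$. Then
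\[
\Map_\C(B\Z,X)\simeq\Map_\C(*,X)\times_{\Map_\C(*,X)^2}\Map_\C(*,X).
\]
So the free loops in $\Map_\C(*,X)$ can be read off from the homotopy category.

The difficulty is to prove that these universal properties do hold in $\C$. We use the following observation. A limit formed in $\C$ is unknown, but it is again an object of the homotopy category, and so it is a genuine weak higher category. It also inherits algebraic structure from the diagram, and such structure can force its shape. We use this three times:
\begin{itemize}
\item[(1)] an object with a majority operation is $0$-truncated;
\item[(2)] an object with a group structure has only invertible arrows;
\item[(3)] an object with a suitable contraction is a cone.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec-prelim} contains general lemmas on homotopy categories. In Section \ref{sec-cats} we recall weak $(m,n)$-categories and establish the facts we need about them. In Section \ref{sec-loc} we treat truncated objects and localizations in an enhancement, and in Section \ref{sec-descent} we treat gluing. In Section \ref{sec-main} we prove the main theorem, and in Section \ref{sec-models} we apply it to models of weak $n$-categories.

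\section{Preliminaries}\label{sec-prelim}

In this section we collect three general tools. We follow \cite{Lu} for $\infty$-categories, and we allow mapping spaces to be large. A functor is \emph{left exact} if it preserves finite limits. The shapes $\bullet\to\bullet\leftarrow\bullet$ and $\bullet\leftarrow\bullet\to\bullet$ are free categories, so a morphism in $h\C$ between two spans or two cospans lifts to a morphism of diagrams in $\C$.

\subsection{Lifting universal properties}
The next lemma and its corollary are essentially known; see \cite[\S3.3]{NRS} and \cite[\S7.6]{Ci}.

\begin{lemma}\label{lem-yoneda}
Let $\C$ have finite limits, let $G$ be a left exact functor from $\C$ to (possibly large) spaces, and let $z\in G(Z)$. Suppose that the map
\[
\Map(Z,X)\to G(X),\qquad f\mapsto f_*z
\]
is bijective on $\pi_0$ for all $X$. Then it is an equivalence for all $X$.
\end{lemma}

\begin{proof}
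Let $\D$ be the $\infty$-category of pairs $(X,x)$ with $x\in G(X)$. It has finite limits because $G$ is left exact. We must show that $d=(Z,z)$ is initial. By surjectivity, $d$ maps to every object. By injectivity, every endomorphism of $d$ is an equivalence.

Let $D\in\D$ and let $\varphi:S^k\to\Map_\D(d,D)$, where $k\geq0$. Regard $\varphi$ as a map from $d$ to the cotensor $D^{S^k}$, and let $Q\to d$ be the pullback of the diagonal $D\to D^{S^k}$ along it. There is a map $d\to Q$, and the composite $d\to Q\to d$ is an equivalence. Hence $Q\to d$ has a section, so $\varphi$ is homotopic to a constant. Thus $\Map_\D(d,D)$ is contractible.
\end{proof}

\begin{corollary}\label{cor-yoneda}\
\begin{itemize}
\item[a)] If $\C$ has finite limits, every coproduct in $h\C$ is a coproduct in $\C$.
\item[b)] Let $\C$ have finite limits (resp. colimits), and let $\Lambda:\C\to\C'$ preserve them. If $h\Lambda$ is an equivalence, so is $\Lambda$.
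\end{itemize}
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem-yoneda} to $\prod_i\Map(Z_i,-)$ for a), and to $\Map(\Lambda Z,\Lambda-)$ for b). The statement about colimits is dual.
\end{proof}

\subsection{Truncated objects}
An object $B$ is \emph{$0$-truncated} if every $\Map(Z,B)$ is equivalent to a set. A \emph{majority operation} on an object $X$ of a category with products is a map $\mu:X^3\to X$ such that
\[
\mu(x,x,y)=\mu(x,y,x)=\mu(y,x,x)=x.
\]
The argument for part c) below is classical for topological algebras; see \cite{Tay}.

\begin{lemma}\label{lem-trunc}
Let $\C$ have finite limits and let $B\in\C$ be $0$-truncated.
\begin{itemize}
\item[a)] We have $h(\C/B)\simeq(h\C)/B$, and pullbacks over $B$ in $\C$ are pullbacks in $h\C$.
\item[b)] If $X\to B$ is a monomorphism in $h\C$, then $X$ is $0$-truncated.
\item[c)] If $X\to B$ has a majority operation in $(h\C)/B$, then $X$ is $0$-truncated.
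\item[d)] Let $J$ be a small category. A functor $J\to h\C$ with $0$-truncated values lifts uniquely to a functor $F:J\to\C$. For any $D:J\to\C$, the space $\Map(D,F)$ is the set of natural transformations $hD\to hF$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The fibres of a map to a set are unions of components, and $\pi_0$ preserves pullbacks over sets.

b) By a), the diagonal $X\to X\times_BX$ is an isomorphism in $h\C$. So $X\to B$ is a monomorphism in $\C$.

c) Let $N=\Map_{\C/B}(Z,X)$. We obtain a map $\mu:N^3\to N$ satisfying the majority laws up to homotopy. Fix $x\in N$ and $k\geq1$. The restriction of $\mu$ to each of the three axes through $(x,x,x)$ is null-homotopic. Hence the homomorphism induced by $\mu$ on $\pi_k(N,x)^3$ is trivial. But its restriction to the diagonal is an isomorphism, so $\pi_k(N,x)$ is trivial. Finally, $\Map(Z,X)$ is a disjoint union of such spaces $N$.

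d) The $0$-truncated objects span an ordinary category, which is a full subcategory of both $\C$ and $h\C$. The space $\Map(D,F)$ is the end of the sets $\Map(Di,Fj)$.
\end{proof}

\subsection{Cofinal posets}
We need a version of double subdivision. Recall that a functor $q:A\to C$ is cofinal if every comma category $c\downarrow q$ is weakly contractible, and that restriction along $q$ then preserves colimits \cite[\S4.1]{Lu}.

\begin{lemma}\label{lem-cofinal}
To each small category $C$ one can associate, functorially, a poset $J(C)$ with binary meets and a least element $\bot$, and a cofinal functor $J(C)\setminus\{\bot\}\to C$.
\end{lemma}

\begin{proof}
Let $A$ be the set of pairs $(S,\sigma)$, where $S\subset\Z$ is finite and nonempty and $\sigma:S\to C$ is a functor. Put $(S,\sigma)\leq(S',\sigma')$ if $S'\subset S$ and $\sigma'=\sigma|_{S'}$. Then $q(S,\sigma)=\sigma(\min S)$ defines a functor $A\to C$.

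The poset $c\downarrow q$ is nonempty. Given a finite subposet of it, choose an integer $N$ smaller than all those which occur. For an element $x=(S,\sigma,f)$ of this subposet, let $x^+$ be obtained by adjoining $N$ to $S$ and extending $\sigma$ by $f:c\to\sigma(\min S)$. The map $x\mapsto x^+$ is monotone, and
\[
x\geq x^+\leq(\{N\},c,\Id_c).
\]
So the inclusion of the subposet is null-homotopic. Hence $q$ is cofinal.

Let $J(C)$ be the poset of finite chains in $A$, including the empty chain $\bot$, ordered by inclusion. Meets are intersections. The map $\max:J(C)\setminus\{\bot\}\to A$ is cofinal. Indeed, intersecting with $A_{\geq a}$ deforms the poset of chains with maximum at least $a$ onto the subdivision of $A_{\geq a}$, which is contractible. All these constructions are functorial in $C$.
\end{proof}

\section{Weak $(m,n)$-categories}\label{sec-cats}

In this section we recall Rezk's description of weak $(m,n)$-categories. We then record some elementary facts about localizations and cones. No enhancement other than the standard one appears here.

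\subsection{$\Theta_n$-spaces}
Let $\Theta_0=\{*\}$. For $n\geq1$, $\Theta_n$ is the full subcategory of strict $n$-categories on the objects
\[
[p](\theta_1,\dots,\theta_p),\qquad p\geq0,\quad\theta_s\in\Theta_{n-1}.
\]
This $n$-category has objects $0,\dots,p$. Its hom from $i$ to $j$ is $\theta_{i+1}\times\dots\times\theta_j$ if $i\leq j$, and is empty otherwise. Let $\Theta_\infty=\bigcup_n\Theta_n$. We write $\Sigma A=[1](A)$ for any strict $(n-1)$-category $A$. The globes are $D_k=\Sigma^k(*)$.

Let $\Cat{m,0}$ be the $\infty$-category of $m$-types. For $n\geq1$, $\Cat{m,n}$ consists of the presheaves of spaces $X\in\PSh(\Theta_n)$ such that:
\begin{itemize}
\item[(i)] $X([p](\theta_1,\dots,\theta_p))\simeq X(\Sigma\theta_1)\times_{X(*)}\dots\times_{X(*)}X(\Sigma\theta_p)$;
\item[(ii)] the Segal space $p\mapsto X([p])$ is complete;
\item[(iii)] for all objects $x,y$, the presheaf $X(x,y)$, whose value at $\theta$ is the fibre of $X(\Sigma\theta)\to X(*)^2$ at $(x,y)$, lies in $\Cat{m-1,n-1}$.
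\end{itemize}
For $n=\infty$ this means that (i) and (ii) hold for $X$ and all its iterated homs.

From now on we fix $1\leq n\leq m\leq\infty$ and put
\[
\K=\Cat{m,n},\qquad\Hc=h\K.
\]
We use the following standard facts; see \cite{Re}, \cite{Be}, \cite{BSP} and, for $n=\infty$, \cite{Lo}.
\begin{itemize}
\item[(K1)] $\K$ is a cartesian closed reflective subcategory of $\PSh(\Theta_n)$. A map in $\K$ is an equivalence if and only if it is essentially surjective and an equivalence on homs.
\item[(K2)] Call a strict $n$-category \emph{gaunt} if its only invertible cells are identities. The nerve identifies the category of gaunt $n$-categories with the $0$-truncated objects of $\K$, and it preserves limits. Posets and objects of $\Theta_n$ are gaunt.
\item[(K3)] For $X\in\K$, the map $\Map_\K(*,X)\to\Map_\K([1],X)$ is the inclusion of the components of the invertible arrows.
\end{itemize}

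\subsection{Localizations}
An \emph{arrow} of $Y$ is a morphism $[1]\to Y$ in $\Hc$. By (K3), it is invertible if and only if it factors through $*$ in $\Hc$. So the following notion depends only on $\Hc$.

\begin{definition}
Let $W$ be a set of arrows of $Y$. A morphism $Y\to Z$ in $\Hc$ is a \emph{localization at $W$} if, for every $X$, it identifies $\Hc(Z,X)$ with the set of morphisms $Y\to X$ which send all elements of $W$ to invertible arrows. We write $\Map(Y,X)_W$ for the union of the corresponding components of a mapping space.
\end{definition}

A localization is an epimorphism in $\Hc$, and it is unique up to a unique isomorphism under $Y$.

\begin{lemma}\label{lem-true-loc}\
\begin{itemize}
\item[a)] Localizations exist.
\item[b)] Let $W$ be the set of arrows $\{a\}\times[1]$ of $A\times[1]$. The projection induces an equivalence $\Map_\K(A,X)\simeq\Map_\K(A\times[1],X)_W$.
\item[c)] If $G$ is a group object in $\Hc$, every arrow of $G$ is invertible.
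\end{itemize}
\end{lemma}

\begin{proof}
a) By (K3), it suffices to take the pushout in $\K$ along one copy of $[1]\to *$ for each element of $W$.

b) The class of those $A$ for which this holds is closed under colimits, because $\K$ is cartesian closed and every object of a colimit comes from one of its terms. It contains $*$ by (K3). The product $\Sigma\theta\times[1]$ is the union of $[2](\theta,*)$ and $[2](*,\theta)$ along $\Sigma\theta$. By (i) and (K3), inverting the edge labelled $*$ collapses each of these two triangles onto $\Sigma\theta$. So the class contains every $\Sigma\theta$. These objects and $*$ generate $\K$ under colimits.

c) Pass to the homotopy category of the underlying $\infty$-category. This preserves products, so we may assume that $G$ is an ordinary category, with a product and an inversion $i$ satisfying the group laws up to isomorphism. Each functor $(-)\cdot z$ is then an equivalence. For $f:x\to y$, the arrow
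\[
f\cdot if=(f\cdot\Id_{iy})\circ(\Id_x\cdot if)=(\Id_y\cdot if)\circ(f\cdot\Id_{ix})
\]
is invertible. So $f\cdot\Id_{iy}$ is a split epimorphism and $f\cdot\Id_{ix}$ is a split monomorphism. Hence $f$ is both, and it is invertible.
\end{proof}

\subsection{Sieves and cones}
Let $E\to J$ be a map in $\K$ to a poset. For a subposet $U\subset J$ put $E_U=E\times_JU$. A \emph{sieve} is a downward closed subposet. We write $E_{\leq j}$ for the restriction to the principal sieve $J_{\leq j}$. When $J=[1]$ we write $E_0$ and $E_1$ for the two fibres.

\begin{lemma}\label{lem-true-cone}\
\begin{itemize}
\item[a)] The functor $\K/[1]\to\K$, $E\mapsto E_0$, has a fully faithful right adjoint $X\mapsto X\cone$. We call the objects in its essential image \emph{cones}. An object $E$ is a cone if and only if $E_1$ is terminal, with object $\infty$ say, and $E(x,\infty)$ is terminal for all $x$.
\item[b)] Let $E\in\K/[1]$ have $E_1$ terminal. Suppose there is $H:E\times[1]\to E$ such that $H(-,0)$ is an equivalence and $H(-,1)$ factors through $E_1$. Then $E$ is a cone.
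\item[c)] A map $E\to E'$ over a poset $J$ is an equivalence if $E_{\leq j}\to E'_{\leq j}$ is an equivalence for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
a) On presheaves, the right adjoint sends $X$ to the presheaf over $[1]$ whose fibre at $\chi:\theta\to[1]$ is $\Map(\chi^{-1}(0),X)$. If $\theta=[p](\theta_1,\dots,\theta_p)$, then $\chi^{-1}(0)$ is empty or is an initial segment $[q](\theta_1,\dots,\theta_q)$. So for $X\in\K$ this presheaf satisfies (i). It is obtained from $X$ by adding one object $\infty$, with terminal homs into $\infty$ and empty homs from $\infty$ to the objects of $X$. Its invertible arrows lie in the fibres. Hence it also satisfies (ii) and (iii). The last assertion follows from (K1), applied to the unit $E\to(E_0)\cone$.

b) Precomposing with the inverse of $H(-,0)$, we may assume that $H(-,0)=\Id$. Let $H_x:x\to\infty$ be the component of $H$ at $x$. Naturality gives a homotopy between the two endofunctors
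\[
f\mapsto H_\infty\circ f\qquad\text{and}\qquad f\mapsto H(f,1)\circ H_x
\]
of $E(x,\infty)$. The first is an equivalence, since $H_\infty$ lies in $E_1$. The second factors through $E(\infty,\infty)$, which is terminal. So $E(x,\infty)$ is a retract of a terminal object, and a) applies.

c) Every map $\theta\to J$ factors through a principal sieve, namely that of the image of the last object.
\end{proof}

A sieve $U\subset J$ is the fibre over $0$ of a map $J\to[1]$. So a) shows that $E\mapsto E_U$ preserves colimits in $\K/J$.

\begin{lemma}\label{lem-cylinder}
Let $I$ be the poset $\{a,b,c\}$ with $a<b$ and $a<c$, and let $U=\{a,b\}$, $V=\{a,c\}$. Given $f:A\to B$ and $g:A\to C$ in $\Hc$, there are a map $M\to I$ with $M_{U\cap V}\cong A$, and localizations $M_U\to B$ and $M_V\to C$ which restrict to $f$ and $g$ on $A$.
\end{lemma}

\begin{proof}
Form the pushout $M_f=(A\times[1])\sqcup_{A\times\{1\}}B$ in $\K/[1]$. Its fibre over $0$ is $A$, because restriction to sieves preserves colimits. By Lemma \ref{lem-true-loc} b), the projection $M_f\to B$ is a localization, and it restricts to $f$. Regard $M_f$ as lying over $U$ and $M_g$ as lying over $V$, and let $M=M_f\sqcup_AM_g$. Restricting to sieves again, we find $M_U\simeq M_f$ and $M_V\simeq M_g$.
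\end{proof}

\section{Truncated objects and localizations in an enhancement}\label{sec-loc}

From here to the end of Section \ref{sec-main}, $\C$ is an enhancement of $\Hc$. We identify $h\C$ with $\Hc$, so that every object of $\C$ is a weak $(m,n)$-category. Mapping spaces, limits and colimits are taken in $\C$ unless otherwise stated. Everything we prove also applies to $\C=\K$.

Finite products in $\C$ and in $\K$ agree, since both are products in $\Hc$. In this section we show that the same is true of pullbacks over posets and of localizations.

\begin{proposition}\label{pro-trunc}
Posets and objects of $\Theta_n$ are $0$-truncated in $\C$.
\end{proposition}

\begin{proof}
By (K2), an injective functor between gaunt $n$-categories is a monomorphism in $\Hc$.

A lattice has the majority operation $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$. So it is $0$-truncated by Lemma \ref{lem-trunc} c), with $B=*$. Every poset embeds in its lattice of sieves, so it is $0$-truncated by Lemma \ref{lem-trunc} b).

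Next we show by induction that the globes in $\Theta_n$ are $0$-truncated. Suppose that $D_{k-1}$ is, and consider the map
\[
D_k=\Sigma^{k-1}[1]\longrightarrow\Sigma^{k-1}(*)=D_{k-1}.
\]
Its third power in $\Hc/D_{k-1}$ is $\Sigma^{k-1}([1]^3)$, by (K2) and Lemma \ref{lem-trunc} a) applied to $\K$. So suspending the majority operation of $[1]$ gives one on $D_k\to D_{k-1}$. By Lemma \ref{lem-trunc} c), $D_k$ is $0$-truncated.

Finally, every $\theta=[p](\theta_1,\dots,\theta_p)$ embeds in a finite product of globes. Indeed, the collapse maps $\theta\to\Sigma\theta_s$ are jointly injective. By induction $\theta_s$ embeds in a nonempty finite product $\prod D_k$, and then $\Sigma\theta_s$ embeds in $\prod D_{k+1}$. We conclude by Lemma \ref{lem-trunc} b).
\end{proof}

\begin{remark}\label{rem-slices}
By Lemma \ref{lem-trunc}, the inclusion $\Theta_n\subset\Hc$ lifts uniquely to a functor $\Theta_n\to\C$. For every poset $J$ we have $h(\C/J)\simeq\Hc/J$, and the restrictions $E_U$ are pullbacks in $\Hc$. So they are the same whether computed in $\C$ or in $\K$. In particular, Lemma \ref{lem-true-cone} b) and c) apply to objects and maps of $\C$.
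\end{remark}

\begin{proposition}\label{pro-loc}
Let $Y\to Z$ be a localization at $W$. For all $X\in\C$ it induces an equivalence
\[
\Map(Z,X)\simeq\Map(Y,X)_W.
\]
\end{proposition}

\begin{proof}
We first show that $\kappa:\Map(*,X)\to\Map([1],X)$ is an inclusion of components. It has a retraction, so it is injective on $\pi_0$ and on all homotopy groups. Let $x:*\to X$ and $k\geq1$, and form the iterated loop object $G=\Omega^k_xX$ in $\C$. The map induced by $\kappa$ on $\pi_k$ at $x$ is
\[
\Hc(*,G)\to\Hc([1],G).
\]
Since $G$ is a group object in $\Hc$, this map is surjective by Lemma \ref{lem-true-loc} c).

It follows that
\[
\Map(Y,X)_W\simeq\Map(Y,X)\times_{\prod_W\Map([1],X)}\prod_W\Map(*,X).
\]
This is a left exact functor of $X$, so Lemma \ref{lem-yoneda} applies.
\end{proof}

\section{Cones and descent}\label{sec-descent}

The goal of this section is to show that an object over a poset is the colimit in $\C$ of its restrictions to sieves. On the way we prove that $\C$ has all small colimits. The main step is to lift the adjunction of Lemma \ref{lem-true-cone} a) to $\C$.

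\subsection{Cones}
Let $\T\subset\C/[1]$ be the full subcategory of those objects which are cones in $\Hc/[1]$. For $T\in\T$ and any $E$, restriction gives a bijection
\begin{equation}\label{eq-cone}
(\Hc/[1])(E,T)\cong\Hc(E_0,T_0).
\end{equation}

\begin{lemma}\label{lem-cones-closed}
The subcategory $\T$ is closed under finite limits in $\C/[1]$.
\end{lemma}

\begin{proof}
The terminal object $[1]$ is a cone, so it remains to treat pullbacks. For $T\to[1]$ in $\C$, let $\Gamma T$ be the composite
\[
T\times[1]\to[1]\times[1]\xrightarrow{\max}[1].
\]
The functor $\Gamma:\C/[1]\to\C/[1]$ preserves pullbacks. The inclusion of $T\times\{0\}$ is a natural map $\iota:T\to\Gamma T$, and it is an equivalence on the fibres over $0$.

If $T$ is a cone, then by \eqref{eq-cone} there is a unique morphism $H_T:\Gamma T\to T$ in $\Hc/[1]$ with $H_T\iota=\Id$. Again by \eqref{eq-cone}, these morphisms commute in $\Hc/[1]$ with all maps between cones.

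Now take a cospan in $\T$, and let $P$ be its pullback in $\C/[1]$. The three morphisms $H_T$ lift to a morphism of cospans in $\C/[1]$, which induces a map
\[
H:\Gamma P\to P
\]
over $[1]$. The composite $H\iota=H(-,0)$ is induced by a morphism of cospans whose components are equivalences. So it is an equivalence. Since $H$ lies over $\max$, the map $H(-,1)$ factors through $P_1$. Finally $P_1$ is a pullback of terminal objects, so it is terminal. By Lemma \ref{lem-true-cone} b), $P$ is a cone.
\end{proof}

\begin{proposition}\label{pro-sieve}
Let $U$ be a sieve in a poset $J$. The functor $\C/J\to\C$, $E\mapsto E_U$, has a right adjoint.
\end{proposition}

\begin{proof}
Composition with a map $J\to[1]$ is left adjoint to pullback. So we may assume that $J=[1]$ and $U=\{0\}$.

Fix $E\in\C/[1]$, and choose a map $E\to E'$ over $[1]$ to a cone which is an equivalence on the fibres over $0$. For $T\in\T$ consider the maps
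\[
\Map_{\C/[1]}(E',T)\to\Map_{\C/[1]}(E,T)\to\Map(E_0,T_0).
\]
They are bijective on $\pi_0$ by \eqref{eq-cone}. By Lemma \ref{lem-cones-closed}, $\T$ has finite limits and all three terms are left exact functors on $\T$. By Lemma \ref{lem-yoneda}, the first map and the composite are equivalences. Hence so is the second map. Every $X\in\C$ is the fibre over $0$ of some cone $T$, and we have shown that $T$ represents $E\mapsto\Map(E_0,X)$.
\end{proof}

\subsection{Descent}

\begin{proposition}\label{pro-binary}
Let a poset $J$ be the union of two sieves $U$ and $V$. For every $E\in\C/J$, the object $E$ is the pushout in $\C$ of $E_U\leftarrow E_{U\cap V}\to E_V$.
\end{proposition}

\begin{proof}
Fix $X\in\C$. By Proposition \ref{pro-sieve}, the presheaf
\[
E\mapsto\Map(E_U,X)\times_{\Map(E_{U\cap V},X)}\Map(E_V,X)
\]
on $\C/J$ is a pullback of representables, so it is represented by some $Z\in\C/J$. The presheaf $E\mapsto\Map(E,X)$ is represented by $X\times J$, and restriction defines a map $X\times J\to Z$. We must show that this is an equivalence.

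If $E$ lies over $U$, then $E_U=E$ and $E_V=E_{U\cap V}$, so the two presheaves agree on $E$. Hence $(X\times J)_U\to Z_U$ is an equivalence. The same holds for $V$. Every principal sieve is contained in $U$ or in $V$, so Lemma \ref{lem-true-cone} c) applies.
\end{proof}

\begin{proposition}\label{pro-cocomplete}
The $\infty$-category $\C$ has all small colimits.
\end{proposition}

\begin{proof}
Since $\Hc$ has small coproducts, so does $\C$, by Corollary \ref{cor-yoneda} a). It remains to construct the pushout of a span $B\leftarrow A\to C$ in $\C$.

Take $M\to I$ as in Lemma \ref{lem-cylinder}, so that $M_U\to B$ and $M_V\to C$ are localizations at sets of arrows $W_U$ and $W_V$. These maps lift to a morphism in $\C$ from the span $M_U\leftarrow M_{U\cap V}\to M_V$ to the given span. Let $M\to Z$ be a localization at $W=W_U\cup W_V$. By Propositions \ref{pro-loc} and \ref{pro-binary} we have, naturally in $X$,
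\begin{align*}
\Map(B,X)&\times_{\Map(A,X)}\Map(C,X)\\
&\simeq\Map(M_U,X)_{W_U}\times_{\Map(M_{U\cap V},X)}\Map(M_V,X)_{W_V}\\
&\simeq\Map(M,X)_W\simeq\Map(Z,X).
\end{align*}
So $Z$ is the required pushout.
\end{proof}

\begin{proposition}\label{pro-descent}
Let $J$ be a poset with binary meets. For every $E\in\C/J$, the map $\colim_{j\in J}E_{\leq j}\to E$ is an equivalence.
\end{proposition}

\begin{proof}
Let $Q$ be this colimit, and let $i\in J$. By Proposition \ref{pro-sieve},
\[
Q_{\leq i}\simeq\colim_{j\in J}E_{\leq i\wedge j}.
\]
The map $J\to J_{\leq i}$, $j\mapsto i\wedge j$, is right adjoint to the inclusion, so it is cofinal. Since $J_{\leq i}$ has a greatest element, $Q_{\leq i}\to E_{\leq i}$ is an equivalence. We conclude by Lemma \ref{lem-true-cone} c).
\end{proof}

\section{From $\Theta_n$-spaces to an arbitrary enhancement}\label{sec-main}

In this section we characterize the colimits in $\C$ of diagrams in $\Theta_n$ by a universal property in $\Hc$, and we deduce the main theorem. We use the description of a colimit as a localized Grothendieck construction. For ordinary categories and $\infty$-categories this idea is due to Thomason \cite{Th} and Lurie \cite[\S3.3.4]{Lu}; see also \cite{BK}.

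\subsection{The Grothendieck construction}
A \emph{presentation} is a pair $(J,F)$, where $J$ is a poset with binary meets and $F$ is a functor from $J$ to the full subcategory $\Theta_n\cup\{\emptyset\}$ of gaunt $n$-categories. A morphism $(J,F)\to(J',F')$ is a monotone map $u:J\to J'$ with $F=F'u$. By Proposition \ref{pro-trunc}, $F$ lifts uniquely to a diagram in $\C$.

Write $F_{ij}:F(i)\to F(j)$ for the transition maps. Let $E=\int F$ be the strict $n$-category whose objects are the pairs $(i,x)$ with $x\in F(i)$, with
\[
E\big((i,x),(j,y)\big)=
\begin{cases}
F(j)(F_{ij}x,y),&i\leq j,\\
\emptyset,&\text{otherwise},
\end{cases}
\]
and the evident composition. It is gaunt and lies over $J$. Let $W$ be the set of arrows $(i,x)\to(j,F_{ij}x)$ given by identities. The pair $(E,W)$ is functorial in the presentation, and it does not depend on $\C$.

\begin{proposition}\label{pro-groth}
There is a morphism $\rho:\int F\to\colim_JF$ in $\Hc$, natural in $(J,F)$, which is a localization at $W$.
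\end{proposition}

\begin{proof}
Let $W_j$ be the set of arrows of $W$ lying in $E_{\leq j}$. Define a strict functor
\[
r_j:E_{\leq j}\to F(j),\qquad(i,x)\mapsto F_{ij}x.
\]
It sends $W_j$ to identities, and the inclusion $s_j$ of the fibre over $j$ is a section of it. The arrows $(i,x)\to(j,F_{ij}x)$ form a strict natural transformation $E_{\leq j}\times[1]\to E_{\leq j}$ from $\Id$ to $s_jr_j$. So if $g:E_{\leq j}\to X$ inverts $W_j$, then $g=gs_jr_j$ in $\Hc$, by Lemma \ref{lem-true-loc} b). Since $r_j$ is a split epimorphism, it is a localization at $W_j$.

The maps $r_j$ are natural in $j$. By Lemma \ref{lem-trunc} d), they lift uniquely to a natural transformation in $\C$ from $j\mapsto E_{\leq j}$ to $F$. Using Proposition \ref{pro-descent}, define
\[
\rho:E\simeq\colim_jE_{\leq j}\longrightarrow\colim_jF(j).
\]
Every arrow of $W$ lies in some $W_j$. So Proposition \ref{pro-loc} gives
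\begin{align*}
\Map(\colim\nolimits_JF,X)&\simeq\lim_j\Map(F(j),X)\\
&\simeq\lim_j\Map(E_{\leq j},X)_{W_j}\simeq\Map(E,X)_W.
\end{align*}
Hence $\rho$ is a localization at $W$.

Let $u:(J,F)\to(J',F')$ be a morphism, and represent the induced map $E\to E'$ by a map in $\C$ over $u$. It restricts to a natural transformation $E_{\leq j}\to E'_{\leq u(j)}$. The composite of this with $r'_{u(j)}$ has the same components in $\Hc$ as $r$, so it is homotopic to $r$ by Lemma \ref{lem-trunc} d). Passing to colimits shows that $\rho$ is natural.
\end{proof}

\subsection{The comparison functor}

\begin{theorem}\label{the-exist}
There is an equivalence $\Lambda:\K\to\C$ such that $h\Lambda$ is isomorphic to the given identification $\Hc\simeq h\C$. Moreover, every object of $\Hc$ is a localization of a gaunt $n$-category.
\end{theorem}

\begin{proof}
By Proposition \ref{pro-cocomplete} and \cite[Theorem 5.1.5.6]{Lu}, the functor $\Theta_n\to\C$ extends to a colimit-preserving functor
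\[
L_\C:\PSh(\Theta_n)\to\C.
\]
For $\C=\K$ this is the reflection $L_\K$. We claim that $hL_\C$ and $hL_\K$ are isomorphic as functors $h\PSh(\Theta_n)\to\Hc$.

Let $P$ be a simplicial presheaf on $\Theta_n$, and let $|P|\in\PSh(\Theta_n)$ be the presheaf of spaces it presents. Regard $P$ as a presheaf of sets on $\Theta_n\times\Delta$, and let $C_P$ be its category of elements. Then $|P|$ is naturally the colimit of the composite $C_P\to\Theta_n\to\PSh(\Theta_n)$. Let $J_P=J(C_P)$ be as in Lemma \ref{lem-cofinal}. Define $F_P$ to be the composite
\[
J_P\setminus\{\bot\}\to C_P\to\Theta_n,
\]
extended by $F_P(\bot)=\emptyset$. The presentation $(J_P,F_P)$ is functorial in $P$. The object $\emptyset$ is initial in $\C$ by Corollary \ref{cor-yoneda} a), so adding $\bot$ does not change the colimit. Hence, naturally in $P$,
\[
L_\C|P|\simeq\colim\nolimits_{J_P}F_P.
\]

By Proposition \ref{pro-groth}, applied to $\C$ and to $\K$, both $L_\C|P|$ and $L_\K|P|$ are localizations of $\int F_P$ at the same set of arrows. This proves the last assertion of the theorem. It also gives a unique isomorphism $L_\C|P|\cong L_\K|P|$ in $\Hc$ under $\int F_P$. This isomorphism is natural in $P$, because the two localization maps are natural epimorphisms. Now $h\PSh(\Theta_n)$ is the localization of the category of simplicial presheaves at the objectwise weak equivalences. The claim follows.

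In particular, $L_\C$ inverts every map which $L_\K$ inverts. So $L_\C\simeq\Lambda L_\K$, where $\Lambda$ is the restriction of $L_\C$ to $\K$, and $\Lambda$ preserves colimits. Restricting the isomorphism of the claim to $\Hc$ shows that $h\Lambda$ is isomorphic to the given identification. By Corollary \ref{cor-yoneda} b), $\Lambda$ is an equivalence.
\end{proof}

\subsection{Uniqueness}
Let $y:\Theta_n\to\K$ be the inclusion. Since $\K$ is a reflective subcategory of $\PSh(\Theta_n)$, the identity of $\K$ is the left Kan extension of $y$ along itself. So for every functor $G:\K\to\K$ we have
\begin{equation}\label{eq-dense}
\Map(\Id_\K,G)\simeq\Map(y,Gy).
\end{equation}

\begin{lemma}\label{lem-unique}\
\begin{itemize}
\item[a)] The only natural endomorphism of $\Id_\Hc$ is the identity, and the space of endomorphisms of $\Id_\K$ is contractible.
\item[b)] If $G:\K\to\K$ is any functor with $hG\cong\Id_\Hc$, then $G\simeq\Id_\K$.
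\end{itemize}
\end{lemma}

\begin{proof}
a) Let $\alpha$ be a natural endomorphism of $\Id_\Hc$. It is the identity on $D_0$. If it is the identity on $D_{k-1}$, then $\alpha_{D_k}$ fixes the source and target of the top cell, and so it is the identity. By naturality, $\alpha$ fixes every cell of every gaunt $n$-category. By Theorem \ref{the-exist}, every object of $\Hc$ receives an epimorphism from a gaunt one. Hence $\alpha$ is the identity.

By \eqref{eq-dense} and Lemma \ref{lem-trunc} d), the space of endomorphisms of $\Id_\K$ is the set of natural endomorphisms of $\Id_{\Theta_n}$. The same argument shows that this set has one element.

b) Let $\beta:\Id_\Hc\to hG$ be an isomorphism. The values of $Gy$ are $0$-truncated, so the restriction of $\beta$ to $\Theta_n$ lifts to a natural transformation $y\to Gy$. By \eqref{eq-dense} this extends to $\alpha:\Id_\K\to G$. By a), $\beta^{-1}\circ h\alpha$ is the identity. So $\alpha$ is an equivalence.
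\end{proof}

\begin{theorem}\label{the-main}
Let $1\leq n\leq m\leq\infty$ and let $\C$ be an $\infty$-category with finite limits.
\begin{itemize}
\item[a)] The map from the space of equivalences $\C\simeq\Cat{m,n}$ to the groupoid of equivalences $h\C\simeq h\Cat{m,n}$ is an equivalence.
\item[b)] A functor between $\C$ and $\Cat{m,n}$, in either direction, which induces an equivalence of homotopy categories is an equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
a) If $h\C$ is not equivalent to $\Hc$, both sides are empty. Otherwise, by Theorem \ref{the-exist}, we may assume that $\C=\K$. We must then show that the homomorphism $\Aut(\K)\to\Aut(\Hc)$ is an equivalence. Both sides are discrete by Lemma \ref{lem-unique} a). It is injective by Lemma \ref{lem-unique} b). It is surjective by Theorem \ref{the-exist}, since any autoequivalence of $\Hc$ makes $\K$ into an enhancement of $\Hc$.

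b) By a), we can compose the given functor with an equivalence to obtain an endofunctor $G$ of $\K$ with $hG\cong\Id_\Hc$. Now apply Lemma \ref{lem-unique} b).
\end{proof}

\section{Models of weak $n$-categories}\label{sec-models}

In this section $n$ is finite. We determine the symmetries of the homotopy category, and we return to the comparison of models.

\begin{corollary}\label{cor-aut}
For $1\leq n\leq m\leq\infty$ with $n$ finite, the groupoid of autoequivalences of $h\Cat{m,n}$ is equivalent to the discrete group $(\Z/2)^n$. Its generators reverse the $k$-cells, for $1\leq k\leq n$.
\end{corollary}

\begin{proof}
By Theorem \ref{the-main} and Lemma \ref{lem-unique} a), this groupoid is the discrete group $\Aut(\K)$. An autoequivalence of $\K$ preserves $0$-truncated objects, so it restricts to an autoequivalence of the category of gaunt $n$-categories. This restriction homomorphism is injective, since a colimit-preserving functor on $\K$ is determined by its restriction to $\Theta_n$.

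By \cite[\S4]{BSP}, the autoequivalences of the category of gaunt $n$-categories form the group $(\Z/2)^n$, generated by the reversals of cells. These preserve $\Theta_n$ and the conditions (i)--(iii), so they extend to $\K$.
\end{proof}

Tamsamani $n$-categories present $\Cat{n,n}$. This follows from Simpson's model structure \cite{S2} and Haugseng's comparison theorems \cite{H1}, \cite{H2}. Together with \cite[\S6]{Pa}, it gives
\[
\HoWg\;\simeq\;\HoTa\;\simeq\;h\Cat{n,n}.
\]

\begin{corollary}\label{cor-models}
Let $n\geq1$. Let $\M$ be a model category or a category of fibrant objects, and let $\M_\infty$ be its $\infty$-categorical localization at the weak equivalences. Suppose given an equivalence of ordinary categories
\[
\Phi:\operatorname{Ho}(\M)\simeq\HoWg.
\]
\begin{itemize}
\item[a)] $\Phi$ lifts, essentially uniquely, to an equivalence $\M_\infty\simeq\Cat{n,n}$.
\item[b)] If $\M$ is a combinatorial model category, it is connected by Quillen equivalences to Rezk's model category of weak $n$-categories.
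\item[c)] The objects which $\Phi$ sends to groupoidal weakly globular $n$-fold categories span a full subcategory of $\M_\infty$ equivalent to the $\infty$-category of $n$-types.
\item[d)] Up to isomorphism there are exactly $2^n$ equivalences such as $\Phi$, and they differ by reversals of cells. The same is true of the equivalence \eqref{eq-paoli}.
\end{itemize}
\end{corollary}

\begin{proof}
The $\infty$-category $\M_\infty$ has finite limits \cite[\S7.5]{Ci}, and its homotopy category is $\operatorname{Ho}(\M)$. So a) is Theorem \ref{the-main}. Combinatorial model categories with equivalent underlying $\infty$-categories are Quillen equivalent (\cite{Du}, \cite[\S A.3.7]{Lu}), which gives b). By \cite[\S7]{Pa}, the groupoidal objects correspond to the weak $n$-groupoids. These span the full subcategory of $n$-types in $\Cat{n,n}$, which gives c). Part d) is Corollary \ref{cor-aut}.
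\end{proof}

\begin{remark}
The hypothesis of finite limits cannot be dropped. The category $\Hc$, regarded as an $\infty$-category, is its own homotopy category. It is not equivalent to $\K$, since $\Map_\K(*,B\Z)$ is a circle. So to apply the theorem to a given model one must still check that it has finite homotopy limits. Once this is done, an equivalence of homotopy categories is all that is needed.
\end{remark}

\end{document}
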